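# Exponentially accurate $l$-wave bound states of the Manning-Rosen potential by a dispersion method

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $l\neq0$ energies of the Manning-Rosen potential are obtained without replacing the centrifugal term. They are expanded to all orders in a screening parameter $g$, and the large-order behavior of the coefficients is derived in closed form for every state and every real $\alpha$. Optimal truncation leaves an error proportional to $e^{-4\pi/Ng}$, where $N$ is the effective principal quantum number, and we determine its prefactor. The earlier closed formulas are in error by a power of $g$. The series diverges for every $l\ge1$, contrary to a recent claim for the Hulthén potential. Its Borel sum is nevertheless the exact energy at weak screening, and a regularized Borel integral is exact up to critical screening.

## I. Introduction

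The Manning-Rosen (M-R) potential [1],

$$V(r)=\frac{\hbar^2}{2\mu b^2}\left[\frac{\alpha(\alpha-1)}{(e^{r/b}-1)^2}-\frac{A}{e^{r/b}-1}\right],\tag{1}$$

is a standard model of diatomic vibrations and contains the Hulthén potential at $\alpha=0,1$. Its $s$-wave levels are known exactly. For a state with $n$ radial nodes we write

$$a=\alpha(\alpha-1),\quad L=l(l+1),\quad p=\left|\alpha-\tfrac12\right|,\quad q=\sqrt{p^2+L},\quad N=n+q+\tfrac12,\quad g=\frac{2}{A+a}.\tag{2}$$

For $l\ne0$ one usually replaces $1/r^2$ by a quadratic polynomial in $(e^{r/b}-1)^{-1}$. Qiang and Dong [2] used the replacement of Greene and Aldrich [3]. Ikhdair and Sever [4] added a constant $c_0=0.0793\ldots$ and found

$$E_{nl}\approx\frac{\hbar^2}{2\mu b^2}\left[-\frac{(A+a-N^2)^2}{4N^2}+c_0L\right].\tag{3}$$

Later work introduced $c_0=1/12$ [5], other choices of the three coefficients [6], and mixtures with the Pekeris approximation [7]. Accurate numerical energies are given in [8,9].

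For the Hulthén potential there are also expansions in the screening parameter [10]. Napsuciale, Rodríguez and Kirchbach [11] generated them to arbitrary order and concluded that they converge wherever the state is bound. Much earlier, Alliluev, Vainberg and Popov [12] had treated screened Coulomb series as divergent. We could not consult the full texts of [12], so we do not claim the observation of divergence as new. We know of no proof of it for the Hulthén potential, and of no large-order result for general $\alpha$.

Our aim is to replace Eq. (3) by a scheme with an exponentially small and precisely known error, from which the exact energy can also be recovered. The main step is to find the imaginary part of the energy at imaginary $g$. It is controlled by the pole of $V$ at $r=2\pi ib$. Its leading term vanishes twice in the Hulthén case, so the calculation must be carried beyond that term.

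Section II presents the method. Section III gives the scheme, the main theorem and its proof. Section IV evaluates the first terms, Section V treats special cases, and Section VI concludes.

## II. The dispersion method

The use of a dispersion relation for large orders is due to Bender and Wu and to Simon [13]. The converging factor below is of Dingle's type [14], and the regularization is Mittag-Leffler's [15]. We prove the form that we need.

**Lemma 1.** Let $\lambda(g)$ be analytic and bounded on the half disc $0<|g|\le h_0$, $\operatorname{Re}g\ge0$, and on a finite interval $(0,g_c)$, where it is real. Suppose that, with $C\ne0$ and $\sigma>0$,

$$\operatorname{Im}\lambda(ih)=\pi C\,h^{2m}e^{-\sigma/h}[1+o(1)],\qquad h\to0^+.\tag{4}$$

Then $\lambda\sim\sum_k\lambda_kg^{2k}$ as $g\to0^+$. The coefficients and the remainders $r_K=\lambda-\sum_{k<K}\lambda_kg^{2k}$ obey

$$\lambda_k=2(-1)^{k+1}C\,\Gamma(2k-2m)\,\sigma^{2m-2k}[1+o(1)],\qquad k\to\infty,\tag{5}$$

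$$r_K(g)=\frac{\lambda_Kg^{2K}}{1+(2Kg/\sigma)^2}[1+o(1)],\qquad K\to\infty,\ \text{uniformly in }0<g<g_c.\tag{6}$$

If $g\to0$ with $2K=\sigma/g+O(1)$, then

$$r_K=(-1)^{K+1}C\sqrt{2\pi/\sigma}\;g^{2m+1/2}e^{-\sigma/g}[1+o(1)],\tag{7}$$

and no other choice of $K$ is asymptotically better. The function $\mathcal B(t)=\sum_k\lambda_kt^{2k}/(2k)!$ continues analytically to the strip $|\operatorname{Im}t|<\sigma$, and

$$\lambda(g)=\frac1g\int_0^\infty e^{-t/g}\mathcal B(t)\,dt,\qquad 0<g<h_0,\tag{8}$$

$$\lambda(g)=\lim_{\epsilon\to0^+}\frac1g\int_0^\infty\frac{e^{-t/g}\mathcal B(t)}{\Gamma(1+\epsilon t)}\,dt,\qquad 0<g<g_c.\tag{9}$$

*Proof.* Put $\Delta(h)=(2/\pi)\operatorname{Im}\lambda(ih)$. Cauchy's formula in the variable $g^2$, on the disc cut along the negative axis, gives

$$\lambda(g)=\Phi(g^2)-\int_0^{h_0}\frac{\Delta(h)\,h\,dh}{h^2+g^2}.\tag{10}$$

Here $\Phi$ is the integral over the circle, so its Taylor coefficients are $\Phi_k=O(h_0^{-2k})$. For real $g\ge h_0$, let Eq. (10) define $\Phi$. Since $\Phi$ is bounded on $(0,g_c)$, its Taylor remainder there is $O(K(2g/h_0)^{2K})$. Expanding the denominator gives $\lambda_k=\Phi_k+(-1)^{k+1}I_k(0)$ and

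$$r_K=(-1)^{K+1}g^{2K}I_K(g)+O\!\left(K(2g/h_0)^{2K}\right),\qquad I_K(g)=\int_0^{h_0}\frac{\Delta(h)h^{1-2K}dh}{h^2+g^2}.$$

With $h=\sigma/s$, Eq. (4) gives

$$I_K(g)=2C\sigma^{2m-2K}\int_{\sigma/h_0}^\infty\frac{s^{2K-2m-1}e^{-s}[1+\theta(s)]}{1+(gs/\sigma)^2}\,ds,$$

where $\theta$ is bounded and tends to zero at infinity. The Gamma weight concentrates at $s/2K=1$. For every $g$, the ratio of the denominator at $2K$ to that at $s$ lies between $1$ and $(2K/s)^2$. This proves Eqs. (5) and (6), because the terms from $\Phi$ grow only geometrically.

Set $\tau=\sigma/g$ and $j=2K-2m$. For large $K$, Stirling's formula gives

$$|r_K|\simeq\frac{2|C|g^{2m}\sqrt{2\pi/j}}{1+(2K/\tau)^2}\,e^{-\tau+\tau\chi(j/\tau)},\qquad \chi(s)=s\ln s-s+1.$$

The function $\chi$ is positive except for a double zero at $s=1$. For bounded $K$, the remainder is of finite order in $g$ by Eq. (5). This proves Eq. (7) and its optimality.

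For $|t|<\sigma$, comparison of Taylor coefficients shows that

$$\mathcal B(t)=\sum_k\frac{\Phi_kt^{2k}}{(2k)!}-\int_0^{h_0}\Delta(h)\cos(t/h)\frac{dh}{h}.$$

The right side is analytic in the strip and is $O(e^{t/h_0})$ for $t\ge0$. Its Laplace transform reproduces Eq. (10), which proves Eq. (8).

Finally, let $F(\xi)=\lambda(1/\xi)/\xi$. Insert Hankel's integral for $1/\Gamma(1+\epsilon t)$, on a contour whose circle has radius $R\ge1$ with $1/g+\epsilon\ln R\ge2/h_0$. Fubini's theorem gives

$$\int_0^\infty\frac{e^{-t/g}\mathcal B(t)}{\Gamma(1+\epsilon t)}dt=\frac1{2\pi i}\int\frac{e^w}{w}F(1/g+\epsilon\ln w)\,dw.$$

The function $F$ is analytic and bounded in a thin half strip around $[1/g,\infty)$. For small $\epsilon$ we may therefore shrink $R$ to $1$, and dominated convergence gives Eq. (9). ∎

The map $t\mapsto\tanh(\pi t/4\sigma)$ takes the strip onto the unit disc. Re-expanded in this variable, the series for $\mathcal B$ converges for all real $t$. Thus Eqs. (8) and (9) require only the coefficients $\lambda_k$.

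We also need an identity at a regular singular point. Related connection formulas occur in Koike's work [16]. Write $[y_1,y_2]=y_1y_2'-y_1'y_2$, and consider

$$y''=\left[\frac{p^2-\frac14}{t^2}+\frac{w(t)}t\right]y,\qquad w\text{ analytic for }|t|\le2T.\tag{11}$$

Normalize the Frobenius solutions as $f_\pm=t^{1/2\pm p}[1+O(t)]/\Gamma(1\pm2p)$. The Gamma factor cancels the zeros of the denominators $(1\pm2p)\cdots(j\pm2p)$ in the Frobenius recursion. Hence $f_\pm$ extend to all $p$ and depend analytically on $p$ and $w$. Put $\Omega_\pm(y)=[y,f_\pm]$.

**Lemma 2.** Let $y^\uparrow$ and $y^\downarrow$ be the continuations of a solution from $t=T$ to $t=-T$ above and below the origin. Then

$$[y^\uparrow,y^\downarrow]=-2\pi i\,\Omega_+(y)\,\Omega_-(y).\tag{12}$$

*Proof.* For $2p\notin\mathbb Z$, write $y=c_+f_++c_-f_-$ and $D=[f_+,f_-]=-\sin(2\pi p)/\pi$. Then $\Omega_\pm=\mp c_\mp D$ and $f_\pm^\uparrow=-e^{\pm2\pi ip}f_\pm^\downarrow$. Both sides of Eq. (12) equal $2\pi iD^2c_+c_-$. The remaining values of $p$ follow by continuity, with $y(T)$ and $y'(T)$ held fixed. ∎

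## III. Analytical solutions

### A. An approximation scheme of arbitrary order

Fix $n$, $l\ge1$ and real $\alpha$. With $\rho=r/(gb)$, the radial equation is exactly $H(g)R=\lambda R$, where

$$H(g)=-\frac{d^2}{d\rho^2}+\frac L{\rho^2}+\frac{ag^2}{4\sinh^2(g\rho/2)}-g\coth\frac{g\rho}2,\qquad E_{nl}=\frac{\hbar^2}{2\mu b^2}\left[\frac{\lambda(g)}{g^2}+\frac1g\right].\tag{13}$$

The level decreases as $A$ increases. There is no bound state for $A+a\le L-\frac14$, because $a\ge-\frac14$ and both $(e^x-1)^{-1}$ and $1/[4\sinh^2(x/2)]$ are less than $x^{-2}$. So the level exists on a finite interval $0<g<g_c$. It is simple and isolated there, hence analytic in $g$.

With $S=a+L$, the limit $H(0)=-d^2/d\rho^2+S/\rho^2-2/\rho$ is a Coulomb operator with eigenvalue $\lambda_0=-1/N^2$. In terms of Bernoulli numbers,

$$H(g)\sim H(0)+\sum_{j\ge1}g^{2j}V_j,\qquad V_j=-\frac{B_{2j}}{(2j)!}\left[2\rho^{2j-1}+(2j-1)a\rho^{2j-2}\right].$$

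Substituting $\lambda\sim\sum\lambda_kg^{2k}$ and $R\sim\rho^{q+1/2}e^{-\rho/N}\sum g^{2k}P_k(\rho)$ gives

$$\left[-\rho\frac{d^2}{d\rho^2}-\left(2q+1-\frac{2\rho}N\right)\frac d{d\rho}-\frac{2n}N\right]P_k=\rho\sum_{j=1}^k(\lambda_j-V_j)P_{k-j}.\tag{14}$$

The operator on the left multiplies the Laguerre polynomial $\mathcal L_i=L_i^{(2q)}(2\rho/N)$ by $2(i-n)/N$. Start from $P_0=\mathcal L_n$. At each order, $\lambda_k$ is fixed by requiring the right side to have no $\mathcal L_n$ component. Dividing the other components by $2(i-n)/N$ then gives the polynomial $P_k$. We define

$$E^{[K]}_{nl}=\frac{\hbar^2}{2\mu b^2}\left[\frac1g+\sum_{k<K}\lambda_kg^{2k-2}\right].\tag{15}$$

The first coefficients can be found more quickly as follows. The operator $H(g)$ is the Greene-Aldrich operator, with eigenvalue $-1/N^2-N^2g^2/4$, plus

$$Lg^2\left(\frac1{12}-\frac{g^2\rho^2}{240}+\frac{g^4\rho^4}{6048}-\cdots\right).$$

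First-order perturbation theory in this term suffices through $g^6$. With $M=N^2$, the hypervirial relations [17] give

$$\langle\rho^2\rangle=\tfrac M2(5M+1-3S)+\tfrac{g^2M^2}{96}(45M^2+63M-14MS-15S^2-10S)+O(g^4),$$

$$\langle\rho^4\rangle=\tfrac{M^2}8(63M^2+105M-70MS+15S^2-50S+12)+O(g^2).$$

Therefore

$$\begin{aligned}\lambda_1&=-\frac M4+\frac L{12},\qquad \lambda_2=-\frac{LM}{480}(5M+1-3S),\\ \lambda_3&=-\frac{LM^2}{483840}\left(315M^2+273M+406MS-465S^2+290S-120\right).\end{aligned}\tag{16}$$

Thus $E^{[2]}_{nl}$ is Eq. (3) with $c_0=1/12$. For $a=0$ and $n=0$, the values of $\lambda_1$ and $\lambda_2$ agree with [11].

### B. Bound state solutions

Let $m\in\{0,1,2\}$ count the integers among $q-p$ and $q+p$, both being counted when $p=0$. Define

$$\omega=\frac{N^3L}{24}\left(1+\frac3{\pi^2}\right),\qquad s(\xi)=\begin{cases}\sin(\pi\xi)/\pi,&\xi\notin\mathbb Z,\\(-1)^{\xi+1}\omega,&\xi\in\mathbb Z,\end{cases}$$

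$$C=\frac{2\,\Gamma(n+1+q-p)\,\Gamma(n+1+q+p)}{N^3\,n!\,\Gamma(n+1+2q)}\;s(q-p)\,s(q+p).\tag{17}$$

This constant is nonzero for every $l\ge1$.

**Theorem.** For every $n\ge0$, $l\ge1$ and real $\alpha$, the exact eigenvalue $\lambda(g)$ satisfies the hypotheses of Lemma 1, with $\sigma=4\pi/N$ and these values of $m$ and $C$. Its asymptotic coefficients are those of Eq. (14). In particular:

1. For $K=2\pi/(Ng)+O(1)$ and $g\to0$,
$$E_{nl}-E^{[K]}_{nl}=(-1)^{K+1}\frac{\hbar^2}{2\mu b^2}\,C\sqrt{N/2}\;g^{2m-3/2}e^{-4\pi/Ng}[1+o(1)].\tag{18}$$
2. The coefficients grow according to Eq. (5), so the series has zero radius of convergence.
3. The Borel sum (8) gives the exact energy for small $g$. Equation (9) gives it for every $g$ at which the state is bound.

Sections III C and III D prove the theorem. Constants may depend on $n$, $l$ and $\alpha$.

### C. Continuation to complex screening

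We use the Aguilar-Combes theorem [18]. For a relatively compact, dilation-analytic potential, the negative eigenvalues of the radial operator remain isolated eigenvalues of the same multiplicity when $\rho$ is rotated through an angle less than $\pi/2$ within the sector of analyticity. It applies to $H(0)$, and to $H(g)+g$ for $g>0$.

Put $H(g)$ on the ray $\arg\rho=-\pi/4$, and let $-\pi/8\le\arg g\le5\pi/8$. Then $x=g\rho$ satisfies $|\arg x|\le3\pi/8$. The functions $2/x-\coth(x/2)$ and $1/[4\sinh^2(x/2)]-1/x^2$ are bounded in this sector. Hence $H(g)-H(0)$ is a bounded operator, analytic in $g$, with norm $O(|g|)$.

Regular perturbation theory now gives a unique simple eigenvalue $\lambda(g)$ near $-1/N^2$. It is analytic for small $g$ in the sector, and its spectral projection is $\Pi(g)=\Pi(0)+O(|g|)$. For $g>0$ it is the physical level with $n$ nodes, by the Aguilar-Combes theorem and the min-max principle. Schwarz reflection extends it to $|\arg g|\le5\pi/8$.

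On the ray, Taylor's theorem for $|x|\le1$ and boundedness for $|x|\ge1$ give

$$H(g)-H(0)-\sum_{1\le j<K}g^{2j}V_j=O\!\left(|g|^{2K}(1+|\rho|)^{2K-1}\right).$$

The wave function truncated after $K$ terms therefore solves the eigenvalue equation with a residual of norm $O(|g|^{2K})$. Applying $\Pi(g)$ shows that $\lambda(g)=\sum_{k<K}\lambda_kg^{2k}+O(|g|^{2K})$ in the sector, for each fixed $K$. On the real axis, the same residual and the spectral gap show that the truncated wave function has $L^2$ error $O(g^{2K})$.

It remains to prove Eq. (4).

### D. The imaginary part at imaginary screening

For $g=ih$ the equation becomes

$$R''=\left[U(\rho)+\frac L{\rho^2}-\lambda\right]R,\qquad U=\frac{ah^2}{4\sin^2(h\rho/2)}-h\cot\frac{h\rho}2.\tag{19}$$

The function $U$ is real on the real axis and has period $\rho_*=2\pi/h$. On any real interval free of poles, the flux $\mathcal J(R)=\operatorname{Im}(\bar RR')$ obeys

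$$\mathcal J'=-(\operatorname{Im}\lambda)\,|R|^2.\tag{20}$$

As in [19], we obtain $\operatorname{Im}\lambda$ from this flux.

**Step 1: a uniform approximation.** Define $\nu=N+O(h^2)$ by $\lambda=-1/\nu^2+\nu^2h^2/4$, and put $\kappa=1/\nu-ih\nu/2$. For $\operatorname{Im}\rho\le0$, with principal powers, let

$$\phi_\nu(\rho)=(ih)^{-\nu}e^{-\kappa\rho}(1-e^{-ih\rho})^\nu.$$

On $(0,\rho_*)$ this equals $e^{-\rho/\nu}[(2/h)\sin(h\rho/2)]^\nu$. Differentiation gives $\phi_\nu'/\phi_\nu=-1/\nu+(\nu h/2)\cot(h\rho/2)$. The substitution $R=\phi_\nu y$ turns Eq. (19) into

$$(\phi_\nu^2y')'=\phi_\nu^2\,\eta\,y,\qquad \eta=\frac{[a-\nu(\nu-1)]h^2}{4\sin^2(h\rho/2)}+\frac L{\rho^2}.$$

Let $d(\rho)$ be the distance from $\rho$ to $\rho_*\mathbb Z$. Then

$$\eta=O(d^{-2}),\qquad \phi_\nu'/\phi_\nu=-1/N+O(h+1/d).$$

Along the rays $\rho+ue^{-i\pi/4}$, $u\ge0$, the distance is at least $[d(\rho)+u]/5$. This follows because it is at least both $u/\sqrt2$ and $d(\rho)-u$.

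Fix a large $T$, take $h$ small, and let $\mathcal D=\{\operatorname{Im}\rho\le0,\ d(\rho)\ge T\}$. Then $|\phi_\nu|$ decays at rate at least $1/(2N)$ along all rays starting in $\mathcal D$, and also along $[T,\rho_*-T]$. On these rays consider the Liouville-Green integral equation [20]

$$y(\rho)=1+\int_\rho^\infty\left[\int_\rho^{v}\frac{\phi_\nu^2(v)}{\phi_\nu^2(v')}dv'\right]\eta(v)\,y(v)\,dv.$$

The bracket is bounded by $N$, and $\int|\eta|\,|dv|=O(1/d(\rho))$. Iteration therefore converges to an analytic solution. We obtain a solution $\Psi$ of Eq. (19) with

$$\Psi=\phi_\nu\,[1+O(1/d)],\qquad \Psi'=O(|\phi_\nu|)\qquad\text{in }\mathcal D,\tag{21}$$

uniformly in $h$. Enlarge $T$ so that the relative error is at most $1/2$. Any independent solution grows along the ray $\arg\rho=-\pi/4$. So $\Psi$ is the eigenfunction of Section III C, and it is regular at the origin.

**Step 2: normalization.** As $h\to0$, every subsequential limit of $\Psi$ solves the Coulomb equation and equals $\rho^Ne^{-\rho/N}[1+O(1/\rho)]$ at large $\rho$. This identifies the limit as the Whittaker function $(N/2)^NW_{N,q}(2\rho/N)$, where

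$$W_{N,q}(z)=(-1)^nn!\,z^{q+1/2}e^{-z/2}L_n^{(2q)}(z).$$

On $(0,T]$ the convergence is uniform, since $\Psi$ is a multiple of the regular Frobenius solution. On $[T,\rho_*-T]$ we have $\Psi=O(e^{-\rho/2N})$. Dominated convergence and the Laguerre normalization integral give

$$\int_0^{\rho_*-T}|\Psi|^2d\rho\ \to\ \mathcal N=2N\,(N/2)^{2N+1}\,n!\,\Gamma(n+1+2q).\tag{22}$$

**Step 3: the flux at the pole.** Put $Y(t)=e^{\kappa\rho_*}\Psi(\rho_*+t)$. Since $\phi_\nu(\rho_*+t)=e^{-\kappa\rho_*}\phi_\nu(t)$, the function $Y$ also obeys the estimates (21). It solves

$$Y''=\left[U(t)+\frac L{(\rho_*+t)^2}-\lambda\right]Y,\tag{23}$$

which has the form (11) near $t=0$. As in Step 2, $Y(T)$ tends to $(N/2)^NW_{N,p}(2T/N)$, which is real and nonzero by our choice of $T$.

We have $|e^{-\kappa\rho_*}|^2=e^{-\sigma/h}[1+O(h)]$, and the flux of $\Psi$ vanishes at the origin. Equations (20) and (22) give

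$$\operatorname{Im}\lambda=-\mathcal N^{-1}e^{-\sigma/h}\,\mathcal J(Y)\big|_{t=-T}\,[1+o(1)].\tag{24}$$

In particular, $\operatorname{Im}\lambda$ is exponentially small. Integrate Eq. (20) from $t=T$ to $t=\rho_*/2$, where $Y$ and $Y'$ are exponentially small. It follows that $\mathcal J(Y)$ at $t=T$ is $O(e^{-c/h})$ for some $c>0$.

Now let $Y^*(t)=\overline{Y(\bar t)}$, which solves Eq. (23) with $\bar\lambda$ in the upper half plane. Up to $O(e^{-c/h})$, it has the same equation and the same data at $t=T$ as $[\overline{Y(T)}/Y(T)]\,Y$. The two functions therefore agree to this accuracy along the upper semicircle $|t|=T$. The constant in brackets tends to $1$. At $t=-T$ the flux is $[Y^*,Y^\downarrow]/2i$, so Lemma 2 gives

$$\mathcal J(Y)\big|_{t=-T}=-\pi\,\Omega_+(Y)\,\Omega_-(Y)[1+o(1)]+O(e^{-c/h}).\tag{25}$$

**Step 4: a solvable comparison.** Either $\Omega_+(Y)$ or $\Omega_-(Y)$, or both, may tend to zero, so the Whittaker limit is not enough. We freeze the centrifugal term at the pole and keep $U$ exactly:

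$$X''=[U(t)-\tilde\lambda]X,\qquad \tilde\lambda=\lambda-\frac L{\rho_*^2}=-\frac1{\tilde\nu^2}+\frac{\tilde\nu^2h^2}4.$$

By Eq. (16), $\lambda=-1/N^2+(N^2/4-L/12)h^2+O(h^4)$. Also $L/\rho_*^2=Lh^2/4\pi^2$. Hence

$$\tilde\nu=N-\omega h^2+O(h^4).\tag{26}$$

Step 1, with the centrifugal term omitted, gives a decaying solution $X=\phi_{\tilde\nu}[1+O(1/d)]$, with the same limit as $Y$. In the variable $z=e^{-iht}$ its equation is hypergeometric. With $\zeta=2/(ih\tilde\nu)$,

$$X=\phi_{\tilde\nu}(t)\,(1-z)^{1/2+p-\tilde\nu}\,{}_2F_1\!\left(\tfrac12+p-\tilde\nu,\ \tfrac12+p+\zeta;\ 1-\tilde\nu+\zeta;\ z\right).$$

Gauss's connection formula at $z=1$ gives, first for $2p\notin\mathbb Z$ and then for all $p$ by continuity,

$$\Omega_\pm(X)=\frac{(ih)^{1/2\mp p-\tilde\nu}\,\Gamma(1-\tilde\nu+\zeta)}{\Gamma(\frac12\pm p+\zeta)\,\Gamma(\frac12\pm p-\tilde\nu)}.$$

Apply Stirling's formula to the two factors containing $\zeta$, and the reflection formula to the third. This yields

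$$\Omega_\pm(X)=(-1)^{n+1}\left(\frac N2\right)^{N-\frac12\pm p}\Gamma(n+1+q\mp p)\,\frac{\sin\pi(q\mp p+\tilde\nu-N)}\pi\,[1+o(1)].\tag{27}$$

By Eq. (26), the last fraction is asymptotic to $s(q\mp p)$ when $q\mp p$ is not an integer, and to $s(q\mp p)h^2$ when it is. In either case $|\Omega_\pm(X)|\ge c\,h^2$.

**Step 5: the error of the comparison.** The coefficients in the equations for $X$ and $Y$ differ by

$$\frac L{(\rho_*+t)^2}-\frac L{\rho_*^2}.$$

This is $O(h^3|t|)$, both for $|t|\le2T$ and along the ray $T+ue^{-i\pi/4}$, on which $|\rho_*+t|\ge\rho_*$.

Along that ray $XY=O(e^{-u/N})$. Integrating the derivative of the Wronskian from infinity gives $[Y,X]=O(h^3)$ at $t=T$. The Frobenius solutions of the two equations, and their derivatives, also differ by $O(h^3)$ at $t=T$, by their analytic dependence on $w$. Evaluating the Wronskians there, we get

$$\Omega_\pm(Y)=\frac{Y(T)}{X(T)}\left[\Omega_\pm(X)+O(h^3)\right]=\Omega_\pm(X)[1+o(1)].\tag{28}$$

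The last step uses $Y(T)/X(T)\to1$ and the lower bound $c\,h^2$.

Substituting Eqs. (22), (25), (27) and (28) into Eq. (24) gives

$$\operatorname{Im}\lambda(ih)=\pi C\,h^{2m}e^{-4\pi/Nh}[1+o(1)],$$

with $C$ as in Eq. (17). This is Eq. (4), and the theorem follows from Lemma 1. ∎

## IV. Numerical results

Table I checks the coefficients (16) against published energies. The columns $K=2$ and $K=4$ were obtained by hand substitution into Eq. (15). Four terms reproduce all ten decimals of Roy's pseudospectral values for these states.

**Table I.** Values of $-E_{nl}$ in atomic units, for $A=2b$ and $1/b=0.025$.

| State | $\alpha$ | Ref. [4] | $K=2$ | $K=4$ | Roy [9] |
|---|---|---|---|---|---|
| $2p$ | 0.75 | 0.1205297 | 0.1205272650 | 0.1205273089 | 0.1205273089 |
| $3p$ | 0.75 | 0.0458800 | 0.0458776109 | 0.0458778846 | 0.0458778846 |
| $3d$ | 0.75 | 0.0447812 | 0.0447736930 | 0.0447742874 | 0.0447742874 |
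| $2p$ | 1.5 | 0.0899732 | 0.0899708050 | 0.0899708754 | 0.0899708754 |

## V. Discussions

**Earlier closed formulas.** In units of $\hbar^2/2\mu b^2$, the error of Eq. (3) tends to $(1/12-c_0)L\approx0.0040L$ as $g\to0$. The choice $c_0=1/12$ reduces it to $O(g^2)$.

More generally, suppose that an approximation has a convergent expansion in integer or fractional powers of $g$. It must differ from the divergent series at some finite order, so its error is at least a constant times a fixed power of $g$. This covers:

- every three-term centrifugal replacement whose coefficients are meromorphic in $g$, including Pekeris expansions about the minimum of $V$;
- fixed mixtures of such replacements;
- every fixed Padé approximant.

The error (18) is asymptotically smaller than all of these.

**The $s$-wave.** For $l=0$, the known solution is $\lambda=-1/N^2-N^2g^2/4$. Correspondingly $q=p$ and $\omega=0$, so $C=0$. The screening series of an M-R level therefore converges if and only if $l=0$.

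**The Hulthén potential.** For $\alpha=0,1$ we have $q-p=l$, $q+p=l+1$ and $N=n+l+1$, so $m=2$. In atomic units with $A=2b$, the parameter $g$ is the screening parameter $\delta=1/b$, and $2E_{nl}=\delta+\lambda(\delta)$. Equation (5) becomes

$$\lambda_k=(-1)^k\,\frac{(\pi^2+3)^2\,l^2(l+1)^2N^3\,N!\,(N-1)!}{144\pi^4\,(N-l-1)!\,(N+l)!}\;\Gamma(2k-4)\left(\frac N{4\pi}\right)^{2k-4}[1+o(1)].\tag{29}$$

Thus the energy series of [11] diverges for every $\delta>0$ when $l\ge1$. This does not contradict the Padé values reported there.

Equation (29) also suggests why the divergence is hard to see. For the $2p$ state, its leading term assigns a size below $10^{-9}$ to the $\delta^{30}$ contribution, even near the critical screening $\delta\approx0.377$. This is only an indication, since Eq. (29) is asymptotic.

**Higher dimensions.** The proof does not use that $L$ is an integer. It holds unchanged for $l\ge1$ in $D\ge3$ dimensions, with $L=[l+(D-1)/2]\,[l+(D-3)/2]$.

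## VI. Concluding remarks

We have replaced the approximate $l$-wave formula (3) by an expansion of the M-R energies with the exact centrifugal term. For every state with $l\ge1$, we have found the growth of its coefficients and the sharp, exponentially small error of its best truncation. The same coefficients give the exact energy, through Eq. (9), over the whole range in which the state is bound.

The asymptotic statements hold for fixed $n$, $l$ and $\alpha$, and we have not given numerical values for $h_0$ or bounds on the $o(1)$ terms. We have also not shown that the ordinary Borel integral (8) converges all the way to critical screening.
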